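# Separating regular languages with circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We investigate when two regular languages can be separated by a language of low circuit complexity, which need not be regular. We prove that for $\mathrm{AC}^0$, $\mathrm{AC}^0[p]$, $\mathrm{ACC}^0$ and $\mathrm{TC}^0$, a separator exists in the class only if a regular one does. Hence separation is decidable for these classes. In particular, arbitrary numerical predicates give first-order logic no more separating power than the order and the modular predicates. This extends the classification of Barrington, Compton, Straubing and Thérien from membership to separation and covering. We also prove a statement that refers to no class: every instance has finitely many regular separators such that any separator is, at each input length, at least as hard as one of them. None of these results depends on an unproved lower bound.

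## 1. Introduction

**Context.** The circuit complexity of a regular language $L$ is governed by the groups in its syntactic monoid. By work of Barrington [4], Barrington and Thérien [6], and Barrington, Compton, Straubing and Thérien [5]:

1. $L$ is in $\mathrm{AC}^0$ exactly when it is definable in $\mathrm{FO}(<,\mathit{MOD})$, first-order logic with the order and the modular predicates.
2. For a prime $p$, $L$ is in $\mathrm{AC}^0[p]$ exactly when it is definable in the same logic with quantifiers counting modulo $p$.
3. $L$ is in $\mathrm{ACC}^0$ or is hard for $\mathrm{NC}^1$.

The class $\mathrm{AC}^0$ coincides with first-order logic using *arbitrary* numerical predicates (see [20]). Thus, the first item says that nonregular predicates do not help to define regular languages. Straubing [20] conjectured the same behavior for a wide range of logics.

These results concern *membership*. A finer question is *separation*: given two regular languages, does some language of the class contain the first and avoid the second? Separation is decidable for the star-free languages [11, 15], for the classes defined by restricting subgroups [12, 10], and for $\mathrm{FO}(<,\mathit{MOD})$ [16]. All these algorithms look for a *regular* separator.

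**Circuits as separators.** This leaves open the separation form of Straubing's question:

> Can circuits separate two regular languages that no regular language of the same circuit class separates?

The membership results do not answer it. Their proofs take a group in the syntactic monoid of $L$ and reduce its word problem to $L$. A separator computed by circuits need not have a finite syntactic monoid, and it may behave arbitrarily outside the two given languages. Moreover, the obstruction to regular separation is a nested family of groups, whose elements are *sets* of monoid elements. To our knowledge, neither the answer nor the decidability of separation was known, even for $\mathrm{AC}^0$.

**Contributions.** We answer the question negatively for the standard constant-depth classes. All circuit classes are nonuniform, and reductions are constant-depth Turing reductions.

**Theorem 1.1.** *Let $\mathcal C$ be $\mathrm{AC}^0$, or $\mathrm{AC}^0[p]$ for a prime $p$, or any class that contains $\mathrm{ACC}^0$ and is closed under reductions. If two regular languages are separated by a language of $\mathcal C$, then they are separated by a regular language of $\mathcal C$. Moreover, $\mathcal C$-separation is decidable.*

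The theorem covers $\mathrm{ACC}^0$ and $\mathrm{TC}^0$, although the regular languages of these classes are unknown. Our second result compares all separators of a given pair.

**Theorem 1.2.** *Given two disjoint regular languages, one can compute regular separators $R_1,\dots,R_s$ with the following property. For every separator $K$, regular or not, there is a map $j:\mathbb N\to\{1,\dots,s\}$ such that the separator $\{w\mid w\in R_{j(|w|)}\}$ reduces to $K$.*

We prove both theorems for *covering*, which extends separation to several input languages.

**Method.** Our starting point is the treatment of star-free closure by Place and Zeitoun [16]. They define a least fixpoint of sets of monoid elements that a class cannot tell apart. They then construct separators by an induction that cuts words along prefix codes of bounded synchronization delay. This construction needs only the closure rules of the fixpoint. Consequently, regular separators are optimal among *any* separators that obey these rules.

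We prove that circuits obey them. With each set in the fixpoint, we associate distributions on words, obtained by nested substitutions of random group words. A separator must distinguish two of them. The usual hybrid argument changes one block at a time and divides the advantage by the number of blocks. We cannot afford this loss without majority gates or correlation bounds. Instead, we change all blocks of the same kind at once, which takes a constant number of steps. The result is a distinguisher with many samples, and random self-reduction turns it into a circuit for a word problem.

**Applications.** First-order logic separates the same regular languages with arbitrary numerical predicates as with $<$ and $\mathit{MOD}$. When there is a neutral letter, $<$ alone suffices. We also obtain two gaps. If a pair has no separator in $\mathrm{AC}^0$, then its separators of depth $h$ need size $2^{n^{\Omega(1/h)}}$. If it has none in $\mathrm{ACC}^0$, then all its separators are $\mathrm{NC}^1$-hard.

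**Related work.** The group rule in our fixpoint is due to Henckell [11], Henckell, Rhodes and Steinberg [12], and van Gool and Steinberg [10]. Proposition 5.1 is essentially the upper bound of [10], and we claim no novelty for its statement. We prove it with the induction of [16], which goes back to Wilke [21]. For separation with modular predicates, see also [14]. The randomization of group words is the one used by Kilian [13]. The use of resampling to avoid the loss in a hybrid argument is due to Fefferman, Shaltiel, Umans and Viola [7]. Recent work on the circuit complexity of regular languages, such as [3, 9], concerns membership. What is new here is the lower bound against arbitrary separators (Section 4) and its consequences.

**Organization.** Section 2 fixes the terminology. In Section 3, we state a characterization and derive all the results above from it. We prove its two directions in Sections 4 and 5.

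## 2. Preliminaries

### 2.1 Semigroups

We fix a finite nonempty alphabet $A$. Given a semigroup $S$, we write $S^1$ for $S$ with a new identity adjoined. A *subgroup* of $S$ is a subsemigroup that is a group. A semigroup *divides* $S$ if it is a quotient of a subsemigroup of $S$. Simple groups are finite, nontrivial, and considered up to isomorphism.

For a finite semigroup $T$, we write $\mathcal P(T)$ for the semigroup of nonempty subsets of $T$, with the product $XY=\{xy\mid x\in X,\ y\in Y\}$.

### 2.2 Circuits

A circuit reads a word of fixed length through the bits "position $i$ carries letter $a$". It uses NOT gates and unbounded fan-in AND and OR gates. Its size is its number of wires.

A language or function *reduces* to finitely many others if it is computed by circuits of constant depth and polynomial size with oracle gates for them. Let $\mathrm{MOD}_q$ be the set of binary words whose number of ones is divisible by $q$. Then $\mathrm{AC}^0$ uses no oracle, $\mathrm{AC}^0[q]$ uses $\mathrm{MOD}_q$, and $\mathrm{TC}^0$ uses majority. The class $\mathrm{ACC}^0$ is the union of all classes $\mathrm{AC}^0[q]$.

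A *projection* is a map $\Sigma^\ell\to\Sigma'^{\,n}$ in which each output letter depends on at most one input letter. Projections are closed under composition. The *word problem* of a finite monoid $N$ asks for the product of a given word over $N$.

We use four classical results. The first is the circuit form of the Krohn–Rhodes theorem.

**Fact 2.1** ([6, 20]). *The word problem of a finite monoid reduces to the word problems of the simple groups that divide it.*

**Fact 2.2** (Razborov [17], Smolensky [19]; see also [1, 8]). *Let $p\ne q$ be primes and let $h\geq1$. For all sufficiently large $m$, every depth-$h$ circuit with $\mathrm{MOD}_p$ gates that computes $\mathrm{MOD}_q$ on $m$ bits has size at least $2^{m^{1/(3h)}}$.*

**Fact 2.3** (Barrington [4]). *Let $Q$ be a nonabelian simple group and let $L\in \mathrm{NC}^1$. There are a polynomial $P$ and projections $\pi_n$ into $Q^{P(n)}$ such that, for $|w|=n$, the product of $\pi_n(w)$ determines whether $w\in L$. Every regular language is in $\mathrm{NC}^1$.*

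**Fact 2.4** (Ajtai [1], Ajtai and Ben-Or [2]). *For every $\gamma>0$, there is a constant $D$ with the following property. For all $s\geq 2$ and $\theta\in[0,1]$, some circuit of depth $D$ and size at most $s^D$ on $s$ bits outputs $1$ when the proportion of ones is at least $\theta+\gamma$, and $0$ when it is at most $\theta-\gamma$.*

Fact 2.4 is usually stated for $\theta=1/2$. The general case follows by appending $s$ suitable constant bits.

### 2.3 Separators

An *instance* is a tuple $\mathbf L=(L_0,\dots,L_k)$ of regular languages, with $k\geq1$ and $L_0\cap\dots\cap L_k=\emptyset$. A *separator* for $\mathbf L$ is a partition $\mathbf K=(K_0,\dots,K_k)$ of $A^*$ such that $K_i\cap L_i=\emptyset$ for all $i$. Its parts may be empty. It is regular, or belongs to a class, when all its parts do.

Every instance has a regular separator. A tuple with nonempty intersection has no separator at all, which is why we exclude such tuples.

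For $k=1$, the definition says that $K_1$ contains $L_0$ and avoids $L_1$. In general, a Boolean algebra $\mathcal C$ contains a separator for $\mathbf L$ exactly when $(L_0,\{L_1,\dots,L_k\})$ is $\mathcal C$-coverable in the sense of [16]. Indeed, $\{K_1,\dots,K_k\}$ is a separating cover of $L_0$. Conversely, given such a cover, group its members according to a language $L_i$ that they avoid, make the groups disjoint, and let $K_0$ be the remainder.

## 3. Characterization

We first define the fixpoint. We then state the characterization and discuss its consequences.

### 3.1 Saturated sets

Fix an instance $\mathbf L$, a morphism $\alpha:A^*\to M$ into a finite monoid, and sets $F_i\subseteq M$ such that $L_i=\alpha^{-1}(F_i)$. Choose $d\geq1$ such that $\alpha(A^d)$ is idempotent in $\mathcal P(M)$, and let
$$T=\alpha(A^d).$$
Then $TT=T$. In particular, $T$ is a semigroup. We write $\Gamma$ for the finite set of simple groups that divide $\mathcal P(T)$.

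Let $E$ be a set of simple groups. One should think of them as the groups that a separator is allowed to evaluate. A finite group is *$E$-perfect* if it has no quotient in $E$.

A subsemigroup $S$ of $\mathcal P(T)$ is *$E$-saturated* if
$$\bigcup_{X\in G}X\in S\qquad\text{for every $E$-perfect subgroup $G$ of $S$.}$$
We abbreviate this union by $\bigcup G$. Let $\mathrm{Sat}_E$ be the least $E$-saturated subsemigroup of $\mathcal P(T)$ that contains all singletons.

We say that $E$ is *sufficient* if there are no $X\in\mathrm{Sat}_E$ and $r\in A^*$ with $|r|<d$ such that $X\alpha(r)$ meets all of $F_0,\dots,F_k$. This property depends only on $E\cap\Gamma$, and it is decidable from that set.

### 3.2 Main theorem

**Theorem 3.1.** *Let $E$ be a set of simple groups.*

1. *If $E$ is sufficient, then $\mathbf L$ has a regular separator that reduces to the word problems of finitely many groups in $E$. It can be computed from $\alpha$, the sets $F_i$, and $E\cap\Gamma$.*
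2. *If $E$ is not sufficient, then there are integers $c,D\geq1$ and a word $r$ with $|r|<d$ such that the following holds. For every separator $\mathbf K$ and every $m\geq2$, there is a group $Q\in\Gamma\setminus E$ whose word problem on length $m$ is computed by a circuit of depth $D$ and size at most $m^D$ with oracle gates for $\mathbf K$. All oracle queries have length $dm^c+|r|$.*

The second assertion is the soundness of the fixpoint, and the first is its completeness. We prove them in Sections 4 and 5. Note that the separator in the second assertion is arbitrary, and that $Q$ may depend on $m$.

### 3.3 Consequences

We begin with two lower bounds.

**Corollary 3.2.** *Let $E=\emptyset$ (resp. $E=\{\mathbb Z/p\mathbb Z\}$ for a prime $p$), and assume that $E$ is not sufficient. There exists $\gamma>0$ such that, for every $h\geq 1$, every family of depth-$h$ circuits (resp. with $\mathrm{MOD}_p$ gates) computing a separator has size at least $2^{n^{\gamma/h}}$ for infinitely many $n$.*

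*Proof.* If $E=\emptyset$, let $p$ be a prime that divides the order of no group in $\Gamma$. In both cases, every $Q\in\Gamma\setminus E$ has an element of prime order $q\neq p$. Hence its word problem computes $\mathrm{MOD}_q$. Only finitely many primes $q$ arise.

Let $s(n)$ be the size of the given circuits, and let $n=dm^c+|r|$. Substitute these circuits for the oracle gates in Theorem 3.1(2). After enlarging $D$, we get a circuit of depth at most $Dh$ and size at most $m^Ds(n)$ for some $\mathrm{MOD}_q$ on $m$ bits. By Fact 2.2, for all large $m$,
$$m^Ds(n)\geq 2^{m^{1/(3Dh)}}.$$
Since $n\leq 2dm^c$, the value $\gamma=1/(4cD)$ is suitable. ∎

**Corollary 3.3.** *Let $E$ be the set of all cyclic groups of prime order. If $E$ is not sufficient, then every language of $\mathrm{NC}^1$ reduces to every separator.*

*Proof.* The groups in $\Gamma\setminus E$ are nonabelian, and there are finitely many of them. Given $L\in\mathrm{NC}^1$, we may therefore use a single polynomial $P\geq 2$ for all of them in Fact 2.3, by padding with identities. For inputs of length $n$, apply Theorem 3.1(2) with $m=P(n)$, and use the projection associated with the resulting group. ∎

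We may now prove the theorems of the introduction, for arbitrary instances.

*Proof of Theorem 1.1.* For $\mathrm{AC}^0$, let $E=\emptyset$. For $\mathrm{AC}^0[p]$, let $E=\{\mathbb Z/p\mathbb Z\}$. If $E$ is sufficient, Theorem 3.1(1) gives a regular separator in the class. Otherwise, Corollary 3.2 shows that the class contains no separator. Since sufficiency is decidable, this settles both cases.

Now let $\mathcal C\supseteq\mathrm{ACC}^0$ be closed under reductions. If $\mathcal C\supseteq\mathrm{NC}^1$, then $\mathcal C$ contains all regular languages. Every instance then has a regular separator in $\mathcal C$, and the algorithm only tests whether the input languages have empty intersection.

Otherwise, let $E$ consist of the cyclic groups of prime order. If $E$ is sufficient, there is a regular separator in $\mathrm{ACC}^0\subseteq\mathcal C$. If not, Corollary 3.3 shows that $\mathcal C$ contains no separator. ∎

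For $\mathrm{ACC}^0$ and $\mathrm{TC}^0$, the proof exhibits two algorithms. Which one is correct depends on whether the class equals $\mathrm{NC}^1$.

*Proof of Theorem 1.2.* For each sufficient $E\subseteq\Gamma$, let $\mathbf R_E$ be the regular separator given by Theorem 3.1(1). These separators form our list. Let $P\geq 2$ be a polynomial that bounds the lengths of the queries in all their reductions to word problems.

Consider a separator $\mathbf K$ and a length $n$, and let $m=P(n)$. Start with $E=\emptyset$. As long as $E$ is not sufficient, add to it the group $Q\in\Gamma\setminus E$ given by Theorem 3.1(2) for $\mathbf K$ and $m$. The process stops at a sufficient set $E(n)$.

Each group in $E(n)$ has a circuit with oracle $\mathbf K$ for its word problem on length $m$. This circuit also handles shorter words, by padding with identities. Since $\Gamma$ has finitely many subsets, the depth and the exponent in the size are bounded independently of $n$. Substituting these circuits in the reduction of $\mathbf R_{E(n)}$ computes $\mathbf R_{E(n)}$ on length $n$, as required. ∎

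**Example 3.4.** The list cannot be replaced by a single separator. Let $A=\{a,b\}$, and for $i=0,1$, let $L_i$ consist of the words whose number of $a$'s is congruent to $i$ modulo $6$. Counting modulo $2$ separates $L_0$ from $L_1$, and so does counting modulo $3$.

Here $T=\mathbb Z/6\mathbb Z$. The singletons form a group whose union is $T$, so $\emptyset$ is not sufficient. Suppose that some separator reduced to each of the two above. It would lie in both $\mathrm{AC}^0[2]$ and $\mathrm{AC}^0[3]$. By Theorem 3.1(2), for every $m$, some $\mathrm{MOD}_q$ from a fixed finite list of primes would have small circuits of both kinds on $m$ bits. This contradicts Fact 2.2.

We finish with logic. A letter is *neutral* for a language if inserting or deleting it never affects membership.

**Corollary 3.5.** *An instance has a separator definable in first-order logic with arbitrary numerical predicates if and only if it has one definable in $\mathrm{FO}(<,\mathit{MOD})$. If its languages share a neutral letter, this happens if and only if it has a star-free separator.*

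*Proof.* The first statement follows from Theorem 1.1 and the description of the regular languages of $\mathrm{AC}^0$ [5].

For the second, choose $\alpha$ surjective and mapping the neutral letter to $1$. With $d=|M|$, we have $T=M$. If there is a separator in $\mathrm{AC}^0$, then $\emptyset$ is sufficient by Corollary 3.2. In particular, no member of $\mathrm{Sat}_\emptyset$ meets all the sets $F_i$.

Apply Proposition 5.1 below with $B=A$ and $\sigma(w)=\{\alpha(w)\}$. It gives a morphism onto a semigroup whose subgroups are trivial, and each class of this morphism avoids some $L_i$. These classes and $\{\varepsilon\}$ are star-free by Schützenberger's theorem [18]. Grouping them yields a star-free separator. ∎

## 4. Soundness

This section proves Theorem 3.1(2). We fix $E$ and a separator $\mathbf K$. None of the constants introduced below depends on $\mathbf K$.

### 4.1 Tests

An *$n$-test* on $\Sigma^\ell$ is a Boolean function of the form "$\pi(w)\in K_i$", where $\pi:\Sigma^\ell\to A^n$ is a projection and $i\leq k$. A projection followed by an $n$-test is again an $n$-test.

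Let $\mu$ and $\nu$ be probability distributions on $\Sigma^\ell$. We write $\mu^t$ for the concatenation of $t$ independent samples of $\mu$, and define
$$\Delta_n(\mu,\nu)=\sup_{t,f}\ \bigl|\Pr[f(\mu^t)=1]-\Pr[f(\nu^t)=1]\bigr|,$$
where $t\geq1$ and $f$ ranges over the $n$-tests on $\Sigma^{t\ell}$. This quantity is symmetric and satisfies the triangle inequality. It does not increase when the same projection is applied to $\mu$ and $\nu$.

Our distributions are built by substitution. Let $I$ be a finite set, let $\lambda$ be a distribution on $I^m$, and let $\mu=(\mu_i)_{i\in I}$ be a family of distributions on $\Sigma^\ell$. We define the distribution $\lambda[\mu]$ on $\Sigma^{m\ell}$ as follows. Draw $i_1\cdots i_m$ from $\lambda$, and replace each $i_j$ by an independent sample of $\mu_{i_j}$. These samples are called *blocks*.

The bounds in the next lemma do not depend on $m$. This is the reason for allowing many samples in the definition of $\Delta_n$.

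**Lemma 4.1.** *Let $\lambda,\lambda'$ be distributions on $I^m$, and let $\mu,\nu$ be families of distributions on $\Sigma^\ell$ indexed by $I$. Then:*

1. $\Delta_n(\lambda[\mu],\lambda[\nu])\leq\sum_{i\in I}\Delta_n(\mu_i,\nu_i)$.
2. $\Delta_n(\lambda[\mu],\lambda'[\mu])\leq\Delta_n(\lambda,\lambda')$.

*Proof.* For the first inequality, the triangle inequality allows us to assume that $\mu$ and $\nu$ differ at a single index $i$. Consider a test applied to $t$ samples. Condition on the $tm$ indices and on all blocks whose index is not $i$. This data has the same distribution in both experiments. What remains is an $n$-test applied to some number of independent samples, all from $\mu_i$ or all from $\nu_i$. Its advantage is at most $\Delta_n(\mu_i,\nu_i)$. Averaging over the conditioning gives the bound.

For the second, draw in advance an independent word $w_{j,i}$ from $\mu_i$, for every $j\leq tm$ and $i\in I$. We obtain $t$ samples of $\lambda[\mu]$ by drawing $i_1\cdots i_{tm}$ from $\lambda^t$ and writing $w_{1,i_1}\cdots w_{tm,i_{tm}}$. The same holds for $\lambda'$. Once the words $w_{j,i}$ are fixed, this operation is a projection. Thus the advantage of the test is at most $\Delta_n(\lambda,\lambda')$, and we average again. ∎

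### 4.2 Main argument

For an element $g$ of a finite group $G$, let $U_{g,m}$ be the uniform distribution on the words of length $m$ over $G$ whose product is $g$. We define
$$\delta_n(m)=\max\ \Delta_n(U_{g,m},U_{h,m}),$$
where $G$ ranges over the $E$-perfect subgroups of $\mathcal P(T)$, and $g,h\in G$.

The argument rests on two lemmas. The first shows that telling apart the elements of a set in $\mathrm{Sat}_E$ requires telling apart group words.

**Lemma 4.2.** *For every $X\in\mathrm{Sat}_E$, there is an integer $c\geq1$ with the following property. For every $m\geq2$, there are distributions $(\mu_x)_{x\in X}$ on words of length $m^c$ over the alphabet $T$ such that:*

- *every word in the support of $\mu_x$ has product $x$;*
- *$\Delta_n(\mu_x,\mu_y)\leq c\,\delta_n(m)$ for all $x,y\in X$ and all $n$.*

The second turns a test for group words into a circuit.

**Lemma 4.3.** *For every finite group $G$ and every $\epsilon>0$, there is a constant $D$ with the following property. Let $m\geq2$, $n\geq 1$ and $g,h\in G$ satisfy $\Delta_n(U_{g,m},U_{h,m})>\epsilon$. Then $G$ has a simple quotient whose word problem on length $m$ is computed by a circuit of depth $D$ and size at most $(mn)^D$, with oracle gates for $\mathbf K$ on length $n$.*

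We first deduce the theorem from these lemmas.

*Proof of Theorem 3.1(2).* Since $E$ is not sufficient, there are $X\in\mathrm{Sat}_E$, a word $r$ with $|r|<d$, and elements $x_0,\dots,x_k\in X$ such that $x_i\alpha(r)\in F_i$ for all $i$. Let $c$ be given by Lemma 4.2. Fix $m\geq2$ and let $n=dm^c+|r|$.

For each $t\in T$, choose $u_t\in A^d$ with $\alpha(u_t)=t$. Let $\pi$ be the projection that replaces each letter $t$ by $u_t$ and appends $r$. It maps the support of $\mu_{x_i}$ into $L_i\cap A^n$.

Since $\mathbf K$ is a partition, some $K_i$ has probability at least $1/(k+1)$ under $\pi(\mu_{x_0})$. Since $K_i\cap L_i=\emptyset$, it has probability $0$ under $\pi(\mu_{x_i})$. Therefore,
$$\frac1{k+1}\leq\Delta_n(\mu_{x_0},\mu_{x_i})\leq c\,\delta_n(m).$$
Hence Lemma 4.3 applies to some $E$-perfect subgroup $G$ of $\mathcal P(T)$, with $\epsilon=1/(2c(k+1))$. Every simple quotient of $G$ belongs to $\Gamma\setminus E$. Finally, there are finitely many possible groups $G$, and $n$ is polynomial in $m$. A single constant $D$ therefore gives the required bounds. ∎

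### 4.3 Proofs of the lemmas

*Proof of Lemma 4.2.* We say that $X$ has *order $c$* if it satisfies the statement with the constant $c$. We write $\Delta$ for $\Delta_n$ and $\delta$ for $\delta_n(m)$.

Words can be lengthened at no cost. Indeed, since $TT=T$, every letter of $T$ is the product of a word of any prescribed positive length. Replacing the last letter by such a word is a projection that preserves products. Hence a set of order $c$ has every larger order. We now proceed by induction on the construction of $\mathrm{Sat}_E$.

**Singletons.** A point mass shows that a singleton has order $1$.

**Products.** Let $X$ and $Y$ have order $c$. For each $z\in XY$, fix a factorization $z=xy$ with $x\in X$ and $y\in Y$. Let $\mu_z$ be the concatenation of independent samples of the distributions for $x$ and for $y$. Its words have product $z$ and length $2m^c\leq m^{c+1}$.

Apply Lemma 4.1(1) with $I=\{1,2\}$ and $\lambda$ concentrated on the word $12$. It gives $\Delta(\mu_z,\mu_{z'})\leq2c\delta$. After lengthening, we find that $XY$ has order $2c+1$.

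**Groups.** Let $G$ be an $E$-perfect subgroup of $\mathcal P(T)$ whose elements all have order $c$ in the above sense. Let
$$I=\{(Y,y)\mid Y\in G,\ y\in Y\}.$$
Induction provides a family $\mu=(\mu_{Y,y})_{(Y,y)\in I}$ of distributions on words of length $m^c$.

Given $x\in\bigcup G$, fix $X_x\in G$ containing $x$. We define a distribution $\lambda_x$ on $I^m$. First draw $Y_1\cdots Y_m$ from $U_{X_x,m}$. The product of these sets is $X_x$, so there exist $y_j\in Y_j$ such that $y_1\cdots y_m=x$. Choose them by any fixed rule, and output $(Y_1,y_1)\cdots(Y_m,y_m)$. The rule need not be easy to compute. We let
$$\mu'_x=\lambda_x[\mu].$$
The words in its support have product $x$ and length $m^{c+1}$.

To compare these distributions, we erase the choice of the elements $y_j$. For each $Y\in G$, fix $y_Y\in Y$ and let $\nu_Y=\mu_{Y,y_Y}$. We have $\Delta(\mu_{Y,y},\nu_Y)\leq c\delta$ for all $(Y,y)\in I$. Replacing every $\mu_{Y,y}$ by $\nu_Y$ transforms $\mu'_x$ into $U_{X_x,m}[\nu]$. Thus Lemma 4.1(1) yields
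$$\Delta\bigl(\mu'_x,\ U_{X_x,m}[\nu]\bigr)\leq|I|\,c\,\delta.$$
Moreover, since $G$ is $E$-perfect, Lemma 4.1(2) and the definition of $\delta$ give, for all $x,x'\in\bigcup G$,
$$\Delta\bigl(U_{X_x,m}[\nu],\ U_{X_{x'},m}[\nu]\bigr)\leq\delta.$$
Altogether, $\Delta(\mu'_x,\mu'_{x'})\leq(2|I|c+1)\delta$. After lengthening, $\bigcup G$ has order $2|I|c+1$. ∎

*Proof of Lemma 4.3.* Choose $t$ and an $n$-test $f$ such that the function
$$p(x)=\Pr\bigl[f(U_{x,m}^{\,t})=1\bigr],\qquad x\in G,$$
satisfies $|p(g)-p(h)|>\epsilon$. Let $\gamma=\epsilon/(2|G|)$. Among the values of $p$, two consecutive ones differ by more than $2\gamma$. Hence there are a threshold $\theta$ and a nonempty proper subset $Y$ of $G$ such that
$$p(x)\geq\theta+\gamma\ \text{ for }x\in Y,\qquad p(x)\leq\theta-\gamma\ \text{ for }x\notin Y.$$

We first decide whether the product $x$ of an input $w=x_1\cdots x_m$ belongs to $Y$. Let $r_0=r_m=1$, and draw $r_1,\dots,r_{m-1}$ independently and uniformly from $G$. The word
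$$(r_0^{-1}x_1r_1)\,(r_1^{-1}x_2r_2)\cdots(r_{m-1}^{-1}x_mr_m)$$
has distribution $U_{x,m}$, because its first $m-1$ prefix products are independent and uniform. For fixed $r_j$, it is a projection of $w$. Repeating this $t$ times independently and applying $f$, we obtain a random $n$-test on $G^m$ that accepts $w$ with probability $p(x)$.

Draw $s$ such tests independently. By Hoeffding's inequality, the proportion that accept $w$ differs from $p(x)$ by at least $\gamma/2$ with probability at most $2e^{-s\gamma^2/2}$. For a suitable $s=O(m)$, this is less than $|G|^{-m}$. Some choice of the $s$ tests is therefore accurate for all inputs $w$ simultaneously.

Each test requires one oracle gate and $O(n)$ further wires. Fact 2.4, applied with $\gamma/2$, combines their outputs into a circuit that decides whether $x\in Y$.

By multiplying the first and last input letters by constants, we can also decide whether $axb\in Y$, for all $a,b\in G$. These $|G|^2$ bits determine the class of $x$ for the congruence
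$$x\equiv x'\iff\forall a,b\in G\ \ (axb\in Y\Leftrightarrow ax'b\in Y).$$
Since $Y$ is nonempty and proper, $G/{\equiv}$ is nontrivial. It has a simple quotient $Q$, and our circuit computes the image of $x$ in $Q$. To solve the word problem of $Q$, we lift each input letter to $G$. ∎

## 5. Completeness

We turn to Theorem 3.1(1). An *$E$-group* is a finite group whose composition factors all belong to $E$. The separator comes from the following statement, in which the alphabet is allowed to vary.

**Proposition 5.1.** *Let $S$ be an $E$-saturated subsemigroup of $\mathcal P(T)$, let $B$ be a finite nonempty alphabet, and let $\sigma:B^+\to S$ be a morphism. There is a morphism $\eta:B^+\to N$ onto a finite semigroup such that:*

1. *every subgroup of $N$ embeds in an $E$-group;*
2. *for every $y\in N$, some $X_y\in S$ contains $\sigma(w)$ for all $w\in\eta^{-1}(y)$.*

Let us first use it to complete the proof of the theorem.

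*Proof of Theorem 3.1(1).* We may replace $E$ by $E\cap\Gamma$. Take $S=\mathrm{Sat}_E$, the alphabet $B=A^d$, and $\sigma(w)=\{\alpha(w)\}$. The languages
$$\{r\}\quad\text{and}\quad\eta^{-1}(y)\,r,\qquad |r|<d,\ y\in N,$$
form a finite partition of $A^*$ into regular languages.

Each of them avoids some $L_i$. For $\{r\}$, this holds because the languages $L_i$ have empty intersection. The image of $\eta^{-1}(y)r$ under $\alpha$ lies in $X_y\alpha(r)$, which avoids some $F_i$ because $E$ is sufficient. Grouping the parts accordingly gives a regular separator.

This separator reduces to the word problem of $N^1$. A simple group that divides $N^1$ is a quotient of a subgroup of $N$. It therefore divides an $E$-group, and hence one of its composition factors. By Fact 2.1, the separator reduces to word problems of groups in $E$. The construction of $\eta$ below is effective. ∎

*Proof of Proposition 5.1.* We use induction on two parameters, ordered lexicographically: the size of $S$, then the size of $B$.

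We call $\sigma$ *stable* if, for some $\ell\geq 1$, the set $G=\{\sigma(w)\mid |w|\geq\ell\}$ is a group.

**Base case: $\sigma$ is stable.** Let $R$ be minimal among the normal subgroups of $G$ for which $G/R$ is an $E$-group.

We claim that $R$ is $E$-perfect. Otherwise, $R/R'\in E$ for some normal subgroup $R'$ of $R$. Let $R''$ be the intersection of the conjugates of $R'$ in $G$. Then $R/R''$ is a subdirect product of copies of the simple group $R/R'$, so all its composition factors are isomorphic to $R/R'$. Thus $G/R''$ is an $E$-group, which contradicts minimality. Since $S$ is $E$-saturated, the claim gives $\bigcup R\in S$.

Declare two words equivalent if they are equal, or if both have length at least $\ell$ and their images lie in the same coset of $R$. This is a congruence. Indeed, $G$ is an ideal of $\sigma(B^+)$. Multiplication by $\sigma(b)$, on either side, therefore acts on $G$ as multiplication by an element of $G$.

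Let $\eta$ be the quotient morphism. All subgroups of its image lie in $G/R$, which proves the first property. The class of a word $w$ shorter than $\ell$ is a singleton, and we associate $\sigma(w)$ with it. With the class of the coset $gR$, we associate $g\cdot\bigcup R\in S$. This proves the second property.

**Inductive step: $\sigma$ is not stable.** We first find a letter at which to cut the words.

**Fact 5.2.** *We have $|B|\geq2$, and some letter $b\in B$ satisfies $S^1\sigma(b)\neq S$ or $\sigma(b)S^1\ne S$.*

*Proof.* The large powers of a single element form a group. Since $\sigma$ is not stable, $\sigma(B)$ therefore has at least two elements.

Suppose that $S^1X=S=XS^1$ for all $X\in\sigma(B)$. Given such an $X$, choose $Y\in\sigma(B)$ distinct from it. Then $X\in SY$ and $Y\in SX$, whence $X\in SX$ and $SX=S$. Symmetrically, $XS=S$. Multiplication by $X$ on either side thus permutes $S$. Some power of $X$ is then an identity of $S$, and $X$ is invertible. It follows that $\sigma(B^+)$ is a group, a contradiction. ∎

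By symmetry, we assume that $S'=S^1\sigma(b)$ is a proper subset of $S$. It is a subsemigroup, and it is $E$-saturated. To see this, let $G$ be an $E$-perfect subgroup of $S'$, with identity $1_G$. We have $\bigcup G\in S$, and so
$$\bigcup G=\Bigl(\bigcup G\Bigr)1_G\in SS'\subseteq S'.$$

Let $B_1=B\setminus\{b\}$. Induction on the second parameter gives a morphism $\eta_1:B_1^+\to N_1$ and sets $X_y\in S$ for $y\in N_1$. We extend $\eta_1$ to a morphism $B_1^*\to N_1^1$.

We now treat the words of the prefix code $B_1^*b$ as letters. Let $C=\{[y]\mid y\in N_1^1\}$ be a new alphabet, and define $\sigma':C^+\to S'$ by
$$\sigma'([1])=\sigma(b),\qquad \sigma'([y])=X_y\,\sigma(b)\quad\text{for }y\in N_1.$$
Induction on the first parameter gives a morphism $\eta_2:C^+\to N_2$ and sets $X'_z\in S'$ for $z\in N_2$. We extend $\eta_2$ to a morphism $C^*\to N_2^1$.

It remains to combine $\eta_1$ and $\eta_2$. For $w\in B_1^+$, let $\eta(w)=\eta_1(w)$. Every other nonempty word has a unique decomposition
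$$w=u_0b\,u_1b\cdots u_jb\,u_{j+1},\qquad j\geq0,\quad u_0,\dots,u_{j+1}\in B_1^*.$$
For such a word, we let
$$\eta(w)=\Bigl(\eta_1(u_0),\ \eta_2\bigl([\eta_1(u_1)]\cdots[\eta_1(u_j)]\bigr),\ \eta_1(u_{j+1})\Bigr).$$
The map $\eta$ is a morphism onto its image $N$. Elements of $N_1$ act on triples by multiplying the first or last component, and triples multiply by the rule
$$(x,z,y)(x',z',y')=\bigl(x,\ z\,\eta_2([yx'])\,z',\ y'\bigr).$$

We verify the first property. The triples form an ideal of $N$, so a subgroup of $N$ either lies in $N_1$ or consists of triples. In the former case, induction applies directly. In the latter, let $(x,z_0,y)$ be its identity and let $e=\eta_2([yx])$. All its elements have the form $(x,z,y)$. The map $(x,z,y)\mapsto ze$ is a morphism into $N_2$, and it is injective because $z=zez_0$. The subgroup thus embeds in $N_2$, and hence in an $E$-group.

We finally verify the second property. It is inherited from $\eta_1$ for elements of $N_1$. Suppose that $\eta(w)=(x,z,y)$. By definition of $\sigma'$, we have $\sigma(u_ib)\subseteq\sigma'([\eta_1(u_i)])$ for $1\leq i\leq j$. Consequently,
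$$\sigma(w)\subseteq X_x\,\sigma(b)\,X'_z\,X_y,$$
where a factor is omitted when its index is an adjoined identity. The right-hand side belongs to $S$ and depends only on $\eta(w)$. This completes the proof. ∎

## 6. Conclusion

We showed that $\mathrm{AC}^0$, $\mathrm{AC}^0[p]$, $\mathrm{ACC}^0$ and $\mathrm{TC}^0$ separate exactly the same regular languages as their regular members do, and that separation and covering are decidable for them. More generally, a finite list of regular separators accounts, length by length, for the complexity of all separators. The proof combines the fixpoint and the prefix-code induction used for star-free closure with a hybrid argument whose loss is independent of the input length.

Two questions remain. For $\mathrm{AC}^0[q]$ with $q$ not a prime power, Theorem 1.2 applies, but we do not obtain a single regular separator in the class. We cannot exclude that different groups are easy for this class at different lengths. Second, our constructions preserve constant depth but not the exact depth. They therefore do not settle Straubing's conjecture for the individual levels of the quantifier alternation hierarchy.
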